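\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Rg}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Transcendence of the optimal discrepancy bounds of Pisot substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 11J81; Secondary: 11K38, 37B10}
\keywords{Pisot substitutions, discrepancy, Rauzy fractals, Subspace Theorem}

\begin{abstract}
We prove that the optimal bounds for the discrepancy of an irreducible Pisot substitution are algebraic if the leading contracting eigenvalue is real, and transcendental otherwise. For a discounted optimization problem on any finite graph, with complex algebraic weights and discount, we show that the optimal value is algebraic only if an ultimately periodic path attains it. As a consequence, one can decide whether the associated planar fractal meets a closed half-plane.
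\end{abstract}

\maketitle

\section{Introduction}

It has been known since Rauzy's study of the Tribonacci substitution \cite{Ra} that the letters of a fixed point of a Pisot substitution are distributed with bounded error. Dumont and Thomas \cite{DT} expanded this error in a numeration system, and Adamczewski \cite{Ad} determined its order of growth for primitive substitutions. Much less is known about the value of the best bound. Consider for instance Hofstadter's sequence $H(n)=n-H(H(H(n-1)))$, $H(0)=0$. Its distance to a linear function is bounded \cite{Di}, and Letouzey \cite{Le} computed the supremum $0.854\ldots$ to high precision. To our knowledge it was not known whether this number is algebraic. We answer the question for all irreducible Pisot substitutions.

Let $\sigma$ be a primitive substitution on an alphabet $A$ with $d\geq 2$ letters, and let $M_{ab}$ be the number of occurrences of $b$ in $\sigma(a)$. It is {\it irreducible Pisot} if the characteristic polynomial of $M$ is irreducible over $\QQ$ and its roots $\theta_1,\ldots,\theta_d$ satisfy $|\theta_j|<1$ for $j\geq 2$. Let $u=u_0u_1\ldots$ be a fixed point of $\sigma$. Let $f:A\to\RR$ be a non-constant function with algebraic values and $\bar f$ its mean along $u$. The {\it discrepancy} of $f$ is the bounded sequence
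$$D_N=f(u_0)+\ldots+f(u_{N-1})-N\bar f .$$
Decompose $f-\bar f$ in a basis of eigenvectors of $M$. Among the eigenvalues that appear, one of largest modulus is called the {\it leading eigenvalue} of $f$. It is unique up to complex conjugation (Lemma \ref{lem:mignotte}).

Our main result is the following.

\begin{theo}\label{main}
Let $\sigma$ be an irreducible Pisot substitution and $f$ as above.
\begin{enumerate}
\item If the leading eigenvalue of $f$ is real, then $\sup_N D_N$ and $\inf_N D_N$ are algebraic.
\item If it is not real, then $\sup_N D_N$, $\inf_N D_N$ and their difference are transcendental.
\end{enumerate}
\end{theo}

Behind it lies an optimization problem. Consider a finite directed graph in which every vertex has an outgoing edge. Give each edge $e$ a weight $w(e)\in\overline{\QQ}$ and fix $\alpha\in\overline{\QQ}$ with $0<|\alpha|<1$. The numbers $z(x)=\sum_{n\geq0}w(x_n)\alpha^n$, where $x$ is an infinite path starting at a vertex $a$, form a compact set $F_a\subset\CC$. Its support function is
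$$V_a(\xi)=\max\{\re(\xi z): z\in F_a\}.$$

\begin{theo}\label{planar}
Let $\xi\neq0$ be algebraic.
\begin{enumerate}
\item $V_a(\xi)$ is algebraic if and only if it is attained by an ultimately periodic path.
\item If $\alpha/\bar\alpha$ is not a root of unity and no $F_b$ is a single point, then $V_a(\xi)$ is transcendental.
\item There is an algorithm which, given these data and a real algebraic number $t$, decides whether $F_a$ meets the half-plane $\re(\xi z)\geq t$.
\end{enumerate}
\end{theo}

If the graph has one vertex, the edges are chosen independently and $V_a(\xi)=\sum_n\max_e\re(\xi\alpha^nw(e))$. Series of this type were proved transcendental by Bell, Diller and Jonsson \cite{BDJ} and by Luca, Ouaknine and Worrell \cite{LOW}; they arise in the reachability problem for linear control systems \cite{FOPSW}. In a general graph each choice depends on the whole future, and no such formula is given. For the graph of a substitution and a real expanding Galois conjugate of $\theta_1$, Bressaud, Hubert and Maass \cite{BHM} proved ultimate periodicity of extremal expansions. We use their separation lemma, and part (1) of Theorem \ref{main} is an adaptation of their argument. For non-real eigenvalues, Cobo, Guti\'errez-Romo and Maass \cite{CGM} described extreme points by a piecewise translation, assuming a unique representation property. We do not assume this property.

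\subsection{Reader's guide}

Along a path, the direction in which one optimizes turns by the argument of $\alpha$ at each step. In section \ref{paths} we show that optimal paths can be routed, at bounded intervals, through a fixed set of $r$ vertices. If $r$ is as small as possible, then between two passages the $r$ paths together solve a finite assignment problem. So they are coded by a finite extension of a rotation, and they have linear complexity.

Known transcendence criteria do not cover such sequences. The theorem of Adamczewski and Bugeaud \cite{AB} needs a Pisot or Salem base. Mahler's method \cite{AF} needs a functional equation. The criteria of \cite{BDJ,LOW,KLOSW} need the sequence to agree with suitable shifts of itself outside a sparse set, and this can fail when the $r$ paths are permuted. In section \ref{series} we prove a criterion (Theorem \ref{theo:series}) which holds for every sequence of linear complexity and for any multiplicatively independent algebraic bases. We apply the Subspace Theorem to truncated series of $S$-units, as Corvaja and Zannier do in \cite{CZ}. We also multiply one small linear form by a large space of monomials, a device found in \cite{BCZ} and \cite{RV}.

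Theorems \ref{main} and \ref{planar} are proved in section \ref{proofs}. In section \ref{examples} we discuss the hypotheses and give examples.

\section{Preliminaries}

\subsection{Words and paths}

For a sequence $x$ over a finite alphabet we write $x[m,n)=x_m\ldots x_{n-1}$, and $T$ denotes the shift. Let $p(n)$ be the number of factors of $x$ of length $n$. One says that $x$ has {\it linear complexity} if $p(n)=O(n)$.

Fix a weighted graph and a number $\alpha$ as in the introduction. Let $A$ be the set of vertices and $E$ the set of edges. Put $\tau=\alpha/|\alpha|$, an algebraic point of the unit circle $\TT$. For a finite path $\gamma$ of length $n$ put $z(\gamma)=\sum_{i<n}w(\gamma_i)\alpha^i$. If $\gamma$ goes from $a$ to $b$, its {\it loss} in the direction $\eta\in\CC$ is
$$\rho(\gamma,\eta)=V_a(\eta)-\re(\eta z(\gamma))-V_b(\eta\alpha^n).$$
For an infinite path the last term is omitted. The loss is non-negative, and it is continuous and positively homogeneous in $\eta$. It is additive:
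$$\rho(\gamma\gamma',\eta)=\rho(\gamma,\eta)+\rho(\gamma',\eta\alpha^{n}).$$
A path is {\it optimal for $\eta$} if its loss vanishes. Every finite optimal path extends to an infinite one, and an infinite path is optimal if and only if all its prefixes are.

\begin{lemma}\label{lem:aperiodic}
Assume that $\tau$ is not a root of unity and that no $F_b$ is a single point. If $y$ is an ultimately periodic path and $\zeta\in\TT$, then $\rho(T^ny,\zeta\tau^n)$ does not tend to $0$.
\end{lemma}
\begin{proof}
Along some arithmetic progression, $T^ny$ is a fixed path $y'$, starting at some vertex $b$, while $\zeta\tau^n$ is dense in $\TT$. If the loss tended to $0$, then $z(y')$ would maximize every real linear form on $F_b$. Thus $F_b$ would be a point.
\end{proof}

\subsection{Pisot substitutions}\label{pisot}

Let $\sigma$, $u$ and $f$ be as in Theorem \ref{main}. The next lemma is due to Mignotte \cite{Mi}.

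\begin{lemma}\label{lem:mignotte}
The numbers $\theta_2,\ldots,\theta_d$ are multiplicatively independent. In particular, two of them have the same modulus only if they are complex conjugate, and $\theta_j/\bar\theta_j$ is not a root of unity if $\theta_j\notin\RR$.
\end{lemma}
\begin{proof}
Suppose $\prod_{j=1}^d\theta_j^{n_j}=1$, with $n_1=0$ and $n=\max n_j>0$. After applying a Galois automorphism, $\theta_1$ has exponent $n$, and the other exponents are at most $n$ and not all equal to $n$. The product then has modulus larger than $|\theta_1\cdots\theta_d|^n\geq1$, a contradiction.
\end{proof}

Let $g_1\in\QQ(\theta_1)^A$ be a positive right eigenvector of $M$, and let $g_j$ be its image under the embedding $\theta_1\mapsto\theta_j$. Extend $g_j$ additively to words, so that $g_j(\sigma(W))=\theta_jg_j(W)$. Since $f-\bar f$ has mean zero,
$$f-\bar f=\xi_2g_2+\ldots+\xi_dg_d$$
with algebraic coefficients $\xi_j$.

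The {\it prefix graph} has vertex set $A$, and one edge from $c$ to $c'$ for each factorization $\sigma(c')=PcQ$. Give this edge the weights $g_j(P)$. Let $z_j$ be the function $z$ associated with the weights $g_j(P)$ and the number $\theta_j$. For an infinite path $x$ put
$$\Lambda(x)=\xi_2z_2(x)+\ldots+\xi_dz_d(x)\in\RR .$$

\begin{lemma}\label{lem:graph}
One has $\sup_ND_N=\max\Lambda$ and $\inf_ND_N=\min\Lambda$. Moreover, each $z=z_j$ with $j\geq2$ has the separation property
\begin{itemize}
\item[(SP)] distinct finite paths with the same length, origin and end have distinct values of $z$,
\end{itemize}
and none of the corresponding sets $F_b$ is a point.
\end{lemma}
\begin{proof}
Paths of length $m$ ending at $c$ correspond bijectively to proper prefixes of $\sigma^m(c)$, see \cite{DT}. The path $\gamma$ with successive words $P_0,\ldots,P_{m-1}$ corresponds to $W=\sigma^{m-1}(P_{m-1})\ldots\sigma(P_1)P_0$, and $z_j(\gamma)=g_j(W)$. At $u_0$ there is a loop whose word $P$ is empty. The numbers $D_N$ are the values of $\Lambda$ on the paths that end by repeating this loop. These paths are dense by primitivity, which gives the first assertion.

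Property (SP) follows from \cite[Lemma 3]{BHM}, whose proof we recall. Two distinct prefixes of $\sigma^m(c)$ differ by a non-empty word $W'$, and $g_j(W')\neq0$ because it is a conjugate of $g_1(W')>0$. Finally, by primitivity, two distinct paths of the same length join $b$ to $b$. Giving them a common continuation produces two points of $F_b$.
\end{proof}

\subsection{Heights}

Let $K\subset\CC$ be a number field. Its absolute values $|\cdot|_v$ are normalized to satisfy the product formula, and $v_0$ is the place given by the inclusion in $\CC$. The height of $b\in K$ is $h(b)=\sum_v\log^+|b|_v$. Liouville's inequality states that $|b|_v\geq e^{-h(b)}$ if $b\neq0$. For $y\in K^n$ put $\|y\|_v=\max_l|y_l|_v$ and $H(y)=\prod_v\|y\|_v$. We use the theorem of Schmidt and Schlickewei in the following form, see \cite[Theorem 7.2.2]{BG}.

\begin{theo}[Subspace Theorem]
Let $S$ be a finite set of places containing the archimedean ones, and let $\varepsilon>0$. For $v\in S$ let $L_{v,1},\ldots,L_{v,n}$ be independent linear forms in $n$ variables with coefficients in $K$. The non-zero solutions $y\in K^n$ of
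$$\prod_{v\in S}\prod_{l=1}^n\frac{|L_{v,l}(y)|_v}{\|y\|_v}\leq H(y)^{-n-\varepsilon}$$
lie in finitely many proper subspaces of $K^n$, provided $n\geq2$.
\end{theo}

\section{Construction of optimal paths}\label{paths}

In this section the weighted graph is arbitrary and $\tau$ is not a root of unity. All half-open arcs are closed on the same side.

\subsection{Bottlenecks}

A {\it bottleneck} is a triple $(I,N,R)$, with $I\subset\TT$ an arc with non-empty interior, $N\geq1$ and $R\subset A$, which has the following property. For every $\eta\in I$ and every $a\in A$, some path of length $N$ from $a$ to $R$ is optimal for $\eta\tau^{-N}$.

Taking $R=A$ shows that bottlenecks exist. Fix one for which $r=|R|$ is minimal. After shrinking $I$, we assume that it is half-open, that its endpoints are algebraic, and that the first return time $m(\eta)$ of the rotation $\eta\mapsto\eta\tau$ to $I$ always exceeds $N$.

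A {\it strategy} of length $m$ is a family $(\gamma_a)_{a\in R}$ of paths of length $m$, where $\gamma_a$ goes from $a$ to a vertex of $R$. It is {\it bijective} if these end vertices are distinct. It is optimal for $\eta$ if every $\gamma_a$ is.

\begin{lemma}\label{lem:strategy}
The arc $I$ is a finite disjoint union of half-open arcs $J$ with algebraic endpoints such that, on each $J$, the return time $m$ is constant and one bijective strategy of length $m$ is optimal for all $\eta\in J$.
\end{lemma}
\begin{proof}
First cut $I$ into finitely many half-open arcs with algebraic endpoints on which the return time is constant. Let $J$ be one of them, with return time $m$. Every $\eta\in J$ has an optimal strategy of length $m$: follow any optimal path for $m-N$ steps, then use the bottleneck.

Suppose that a strategy is optimal on an open arc $J'\subset J$, and let $R'$ be the set of its end vertices. Then $(\tau^mJ',N+m,R')$ is a bottleneck, so $R'=R$ by minimality. Hence a non-bijective strategy is optimal only on a closed nowhere dense subset of $J$. There are finitely many strategies. So the set of $\eta\in J$ having an optimal bijective strategy is dense and closed in $J$, and it equals $J$.

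The total loss of a bijective strategy is
$$\sum_{a\in R}\bigl(V_a(\eta)-V_a(\eta\alpha^m)\bigr)-\re\Bigl(\eta\sum_{a\in R}z(\gamma_a)\Bigr).$$
The first sum does not depend on the strategy. Therefore the optimal bijective strategies are those which maximize $\re(\eta\sum_az(\gamma_a))$. This is a comparison between finitely many linear forms with algebraic coefficients, and the lemma follows.
\end{proof}

\subsection{Sheets}

Fix the arcs and the strategies of Lemma \ref{lem:strategy}. Let $\eta\in I$. Its successive returns to $I$ visit arcs $J_0,J_1,\ldots$, which form the {\it itinerary} of $\eta$. Concatenating the corresponding strategies gives, for each $a\in R$, an infinite path $X_a(\eta)$ starting at $a$ and optimal for $\eta$. We call these paths {\it sheets}. At each return time $n$ the sheets occupy all the vertices of $R$, and from there they continue as the sheets of $\eta\tau^n$.

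We regard $X(\eta)=(X_a(\eta))_{a\in R}$ as a sequence over the alphabet $E^R$. Let $\mathcal X$ be the closure of $\{X(\eta):\eta\in I\}$. The map $X$ is continuous at every transcendental point of $I$, because the orbit of such a point avoids the endpoints of the arcs.

\begin{lemma}\label{lem:sheets}
\begin{enumerate}
\item Every $Y\in\mathcal X$ has linear complexity. If each of two paths $x,x'$ has a shift which is a sheet, then $(x_n,x'_n)_{n\geq0}$ has linear complexity.
\item Every prefix of $Y\in\mathcal X$ occurs infinitely often in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be the set of endpoints of the arcs and $m_0$ the largest return time. The points of $\tau^{-i}Z$, $-m_0\leq i<n$, cut $\TT$ into $O(n)$ half-open cells. The cell containing $\eta\tau^m$ determines the time elapsed at time $m$ since the last return, and the strategies used between times $m$ and $m+n$. It therefore determines $X(\eta)[m,m+n)$ up to a permutation of the sheets. So the elements of $\mathcal X$ have $O(n)$ factors of length $n$ altogether. For two sheets, the ratio of the two directions at time $m$ does not depend on $m$, and it suffices to superpose two such partitions. A finite prefix adds a bounded number of factors of each length.

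(2) Write $Y=\lim X(\eta_i)$, and assume that the itineraries of the $\eta_i$ converge to $J_0J_1\ldots$. Each prefix of this limit is the beginning of the itinerary of all points of some half-open arc. It therefore occurs with uniformly bounded gaps in every itinerary, hence also in $J_0J_1\ldots$.

Let $\pi_t$ be the permutation of $R$ produced by the first $t$ strategies. Let $G$ be the set of permutations $\pi$ such that, for every $l$, the word $J_0\ldots J_l$ occurs at some position $t\geq l$ with $\pi_t=\pi$. This set is non-empty. At such a position one has $\pi_{t+i}=\pi_i\pi_t$ for $i\leq l$, so $G$ is closed under composition. Being finite, it contains the identity. This proves (2).
\end{proof}

\section{Series with coefficients of linear complexity}\label{series}

This section is independent of the previous one. Its goal is the following criterion.

\begin{theo}\label{theo:series}
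Let $x$ be a sequence of linear complexity over a finite alphabet $E$. Let $\alpha_1,\ldots,\alpha_s$ be multiplicatively independent algebraic numbers with $0<|\alpha_j|<1$, let $w_j:E\to\overline{\QQ}$, and put $z_j(x)=\sum_{n\geq0}w_j(x_n)\alpha_j^n$. Assume that
$$\omega=z_1(x)+\ldots+z_s(x)$$
is algebraic.
\begin{enumerate}
\item There are $n<n'$ with $x_n=x_{n'}$ such that the ultimately periodic sequence $y=x[0,n)\,x[n,n')\,x[n,n')\ldots$ satisfies $z_1(y)+\ldots+z_s(y)=\omega$.
\item If $s=1$ and no conjugate of $\alpha_1$ has modulus $1$, then the numbers $z_1(T^nx)$ take finitely many values.
\end{enumerate}
\end{theo}

Let $C$ be an integer with $p(n)\leq Cn$ for $n\geq1$. Let $K$ be a number field containing $\omega$, the $\alpha_j$ and the weights. Let $S$ be a finite set of places, containing the archimedean ones, such that the $\alpha_j$ are $S$-units. Put $S_j=\{v\in S:|\alpha_j|_v<1\}$. For $v\in S_j$, let $z_j^v$ be the sum of the series $z_j(x)$ in the completion $K_v$.

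\subsection{Sparse expansions}

\begin{lemma}\label{lem:sparse}
Let $k=2C+1$. For every $q\geq1$ there are numbers $B_{ji}\in K$ of height $O(q)$ and power series $P_1,\ldots,P_k$ such that
$$z_j^v=\sum_{i=1}^kB_{ji}P_i(\alpha_j)\qquad\text{for all $j$ and all $v\in S_j$.}$$
The coefficients of each $P_i$ lie in $\{0,\pm1\}$, and at most four out of any $q$ consecutive ones are non-zero.
\end{lemma}
\begin{proof}
Choose $m\in[q,2q)$ with $p(m+1)-p(m)\leq2C$. Consider the Rauzy graph of order $m$. Its vertices are the factors of length $m$, and each factor $W$ of length $m+1$ is an edge from its prefix $W^-$ to its suffix $W^+$. The underlying undirected graph is connected. Choose a spanning tree; at most $k$ edges lie outside it.

Define $\Phi_j$ on the vertices by $\Phi_j(x[0,m))=0$ and by requiring that
$$c_j(W)=w_j(W_0)-\Phi_j(W^-)+\alpha_j\Phi_j(W^+)$$
vanish on the edges of the tree, where $W_0$ is the first letter of $W$. Each value of $\Phi_j$ is a sum of at most $p(m)$ terms $\pm w_j(e)\alpha_j^i$ with $|i|\leq p(m)$. Hence $c_j(W)$ has height $O(q)$. Let $O_W$ be the set of positions at which $W$ occurs in $x$. By telescoping,
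$$z_j^v=\sum_Wc_j(W)\sum_{n\in O_W}\alpha_j^n ,$$
where $W$ runs over the edges outside the tree.

Let $\pi\leq m+1$ be the least period of such a word $W$. Suppose $n<n'$ are in $O_W$ and $n'-n\leq(m+1)/2$. By the theorem of Fine and Wilf, $\pi$ divides $n'-n$, and then $n,n+\pi,\ldots,n'$ all lie in $O_W$. So the first terms of the maximal progressions of step $\pi$ in $O_W$ are more than $q/2$ apart, and so are their last terms. The series $(1-t^\pi)\sum_{n\in O_W}t^n$ therefore has the required form. We attach to it the numbers $c_j(W)/(1-\alpha_j^\pi)$, and complete the list with zeros.
\end{proof}

\subsection{A field of sequences}\label{field}

To avoid repeated extraction of subsequences, fix a non-principal ultrafilter on $\NN$. Limits in $q$ are taken along it. A property holds {\it for most $q$} if it holds on a member of the ultrafilter.

Let $\BB$ be the set of sequences $b=(b_q)$ in $K$ with $\lim h(b_q)/q<\infty$, two sequences being identified if they agree for most $q$. It is a field containing $K$. For $v\in S$ put
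$$\ord_vb=-\lim\frac{\log|b_q|_v}{q}.$$
This is a valuation on $\BB$, trivial on $K$. It is finite for $b\neq0$, by Liouville's inequality.

A {\it monomial} is an element $(\alpha_1^{n_1(q)}\cdots\alpha_s^{n_s(q)})$ of $\BB$, with integers $n_j(q)=O(q)$. Its {\it exponent} is the vector $\lambda=(\lim n_j(q)/q)_j\in\RR^s$. Its order at $v$ is
$$\ell_v(\lambda)=-\sum_j\lambda_j\log|\alpha_j|_v .$$
One has $\sum_{v\in S}\ell_v=0$. The forms $\ell_v$ separate the points of $\RR^s$, because the logarithmic embedding sends multiplicatively independent $S$-units to $\RR$-independent vectors. Let $\Rg\subset\BB$ be the $K$-algebra spanned by the monomials.

Let $U\subset\BB$ be a $K$-subspace of finite dimension. The subspaces $\{\ord_v\geq t\}$ form a finite flag of $U$. Let $\deg_vU$ be the maximum of $\sum_l\ord_vy_l$ over all bases $(y_l)$ of $U$. It is attained by any basis adapted to the flag.

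\begin{lemma}\label{lem:degree}
If $y=(y_1,\ldots,y_n)$ is a basis of $U$, then
$$\sum_{v\in S}\deg_vU\leq n\,\lim\frac1q\sum_{v\notin S}\log\|y_q\|_v .$$
\end{lemma}
\begin{proof}
For $n=1$ this is the product formula. Let $n\geq2$. For each $v\in S$, write a basis attaining $\deg_vU$ as $(L_{v,l}(y))_l$, with independent linear forms $L_{v,l}$ over $K$. The $y_l$ are independent over $K$, so for most $q$ the point $y_q$ avoids any given finite union of proper subspaces. By the Subspace Theorem, for most $q$,
$$-\sum_{v\in S}\sum_l\log|L_{v,l}(y_q)|_v\leq n\sum_{v\notin S}\log\|y_q\|_v+\varepsilon\log H(y_q).$$
Divide by $q$, take the limit, and let $\varepsilon\to0$.
\end{proof}

The next lemma is a form of Evertse's theorem on sums of $S$-units \cite{Ev}.

\begin{lemma}\label{lem:graded}
Let $\Rg_\lambda$ be the span of the monomials of exponent $\lambda$. Then $\Rg=\bigoplus_\lambda\Rg_\lambda$. If $g\in\Rg$ has components $g_\lambda$, then $\ord_vg=\min\{\ell_v(\lambda):g_\lambda\neq0\}$ for every $v\in S$.
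\end{lemma}
\begin{proof}
Let $U$ be spanned by finitely many monomials, and extract from them a basis $y_1,\ldots,y_n$. By Lemma \ref{lem:degree},
$$\sum_{v\in S}\deg_vU\leq0=\sum_{v\in S}\sum_l\ord_vy_l .$$
So this basis attains $\deg_vU$ for every $v\in S$. Let $g=\sum c_ly_l$ with $c_l\in K$. If $c_l\neq0$, replacing $y_l$ by $g$ gives another basis, so $\ord_vg\leq\ord_vy_l$. Hence $\ord_vg=\min\{\ord_vy_l:c_l\neq0\}$.

If $g$ is itself a monomial, then both sides of $\ord_vg\leq\ord_vy_l$ have sum zero over $v\in S$. So equality holds for all $v$, and $g$ has the same exponent as every $y_l$ with $c_l\neq0$. Both assertions follow.
\end{proof}

The following lemma is the main Diophantine step. The point is that the constant $c$ does not depend on the number of terms of the $g_i$ or on their heights.

\begin{lemma}\label{lem:liouville}
Let $b_1,\ldots,b_m\in\BB$ be linearly independent over $\Rg$. There is a constant $c$ such that, for all $g_1,\ldots,g_m\in\Rg$,
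$$\ord_{v_0}(g_1b_1+\ldots+g_mb_m)\leq c+\min_i\ord_{v_0}g_i .$$
\end{lemma}
\begin{proof}
Assume the $g_i$ are not all zero, and put $y=\sum g_ib_i\neq0$. On the module $\bigoplus\Rg b_i$ define $\nu(\sum g'_ib_i)=\min_i\ord_{v_0}g'_i$. We must bound $\delta=\ord_{v_0}y-\nu(y)$. Put $c_1=\sum_i\lim h(b_{i,q})/q$. Then $|\ord_vb_i|\leq c_1$ for all $v\in S$, and $\ord_{v_0}\geq\nu-c_1$ on the module.

Write the $g_i$ with finitely many monomials. Let $W_N$ be the span of the products of at most $N$ of these monomials. Its dimension is bounded by a polynomial in $N$, so for some $N$ the spaces $W=W_N$ and $W'=W_{N+1}$ satisfy $\dim W'\leq2\dim W$. Let $U=\bigoplus_iW'b_i$. It has dimension $n=m\dim W'$ and contains $Wy$. For every $v\in S$,
\begin{equation}\label{eq:all}
\deg_vU\geq m\deg_vW'-c_1n .
\end{equation}

At $v_0$ one can do better. Since two flags have a common adapted basis, $U$ has a basis which is adapted to the flag $\{\nu\geq t\}$ and contains a basis of $Wy$. The sum of $\nu$ over this basis is $m\deg_{v_0}W'$. On $Wy$ one has $\ord_{v_0}=\nu+\delta$. Therefore
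\begin{equation}\label{eq:better}
\deg_{v_0}U\geq m\deg_{v_0}W'-c_1n+\delta\dim W .
\end{equation}

Take a basis of $W'$ made of monomials. It shows that $\sum_{v\in S}\deg_vW'\geq0$. Its products with the $b_i$ form a basis of $U$, for which Lemma \ref{lem:degree} gives $\sum_{v\in S}\deg_vU\leq c_1n$. Adding \eqref{eq:better} and the inequalities \eqref{eq:all} for $v\neq v_0$, we obtain $\delta\dim W\leq(|S|+1)c_1n$. Thus $\delta\leq2m(|S|+1)c_1$.
\end{proof}

\subsection{Approximation at all contracting places}

\begin{lemma}\label{lem:beta}
There are $\beta_1,\ldots,\beta_s\in\BB$ with $\beta_1+\ldots+\beta_s=\omega$ such that, for every $L>0$ and for most $q$,
$$|z_j^v-\beta_{j,q}|_v\leq e^{-Lq}\qquad\text{for all $j$ and all $v\in S_j$.}$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:sparse} for every $q$. The numbers $B_{ji}$ define elements of $\BB$. For an integer $L\geq1$, keep the terms of $P_i$ of degree less than $Lq$ and evaluate at $\alpha_j$. There are at most $4L$ such terms, so this defines an element $P^L_{ji}$ of $\Rg$. Put $Z_j^L=\sum_iB_{ji}P_{ji}^L$. There are constants $c_2>0$ and $c_3$, independent of $L$, such that
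\begin{equation}\label{eq:trunc}
|z_j^v-Z^L_{j,q}|_v\leq e^{-(c_2L-c_3)q}\qquad(v\in S_j).
\end{equation}

Choose, among $1$ and the $B_{ji}$, a maximal family $b_1=1,b_2,\ldots,b_m$ which is independent over $\Rg$. There are $Q\in\Rg\setminus\{0\}$ and $Q_{jil}\in\Rg$ with $QB_{ji}=\sum_lQ_{jil}b_l$. Put $G_{jl}^L=\sum_iQ_{jil}P^L_{ji}$, so that $QZ_j^L=\sum_lG^L_{jl}b_l$. By \eqref{eq:trunc}, the order of $Q(\sum_jZ_j^L-\omega)$ at $v_0$ tends to infinity with $L$. Lemma \ref{lem:liouville} then gives, for every $l$,
\begin{equation}\label{eq:formal}
\ord_{v_0}\Bigl(\sum_jG^L_{jl}-\delta_{l1}\,\omega Q\Bigr)\longrightarrow\infty\qquad(L\to\infty),
\end{equation}
where $\delta_{l1}$ is the Kronecker symbol.

Let $L_0$ bound the absolute values of the coordinates of all exponents that occur in $Q$ and in the $Q_{jil}$. Every exponent $\lambda$ occurring in $G^L_{jl}$ satisfies $|\lambda_{j'}|\leq L_0$ for $j'\neq j$. Moreover, the component of $G_{jl}^L$ of exponent $\lambda$ does not depend on $L$ once $L>\lambda_j+L_0$. Call it the stable component.

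An exponent with $\lambda_j>L_0$ occurs neither in $Q$ nor in any $G^L_{j'l}$ with $j'\neq j$. By \eqref{eq:formal} and Lemma \ref{lem:graded}, its stable component in $G^L_{jl}$ is zero. Only finitely many non-zero stable components remain; let $G_{jl}\in\Rg$ be their sum. For $L>2L_0$, the exponents occurring in $G^L_{jl}-G_{jl}$ satisfy $\lambda_j\geq L-L_0$, and their other coordinates are bounded by $L_0$. Hence $\ord_v(G^L_{jl}-G_{jl})\to\infty$ for {\it every} $v\in S_j$.

Put $\beta_j=Q^{-1}\sum_lG_{jl}b_l$. Then $\ord_v(Z_j^L-\beta_j)\to\infty$ for $v\in S_j$, and \eqref{eq:trunc} gives the stated approximation. In particular $\sum_j\beta_j-\omega$ has infinite order at $v_0$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:series}]
(1) Choose $c>\max_j\lim h(\beta_{j,q})/q$, and then an integer $l$ with $|\alpha_j|_{v_0}^l\leq e^{-3c}$ for all $j$. For $0\leq n\leq Clq$ put
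$$t_{j,n}=\alpha_j^{-n}\beta_{j,q}-\sum_{i<n}w_j(x_i)\alpha_j^{i-n}\in K.$$
By Lemma \ref{lem:beta}, for most $q$ and every $v\in S_j$, this number is within $e^{-3cq}$ of the sum of the series $z_j(T^nx)$ in $K_v$. In particular it is bounded at these places. At every other place $|\alpha_j|_v\geq1$, so $|t_{j,n}|_v$ is at most the maximum of $|\beta_{j,q}|_v$ and the $|w_j(e)|_v$, times a fixed power of $n+1$ if $v$ is archimedean. Thus, for most $q$,
$$h(t_{j,n})\leq h(\beta_{j,q})+O(\log q)\leq cq .$$

Since $p(lq)\leq Clq$, there are $n<n'\leq Clq$ with $x[n,n+lq)=x[n',n'+lq)$. The difference $t_{j,n}-t_{j,n'}$ is then $O(e^{-3cq})$ at $v_0$, and its height is at most $2cq+O(1)$. For most $q$ it vanishes for every $j$, by Liouville's inequality. But $t_{j,n}=t_{j,n'}$ means exactly that $\beta_{j,q}=z_j(y)$, with $y$ as in the statement. Since $\sum_j\beta_{j,q}=\omega$ for most $q$, part (1) follows.

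(2) Here $\beta_1=\omega$, so $z_1^v=\omega$ for all $v\in S_1$. Hence the numbers
$$z_1(T^nx)=\alpha_1^{-n}\omega-\sum_{i<n}w_1(x_i)\alpha_1^{i-n}\in K$$
are bounded at the places of $S_1$. The formula shows that they are bounded where $|\alpha_1|_v>1$. The remaining places are non-archimedean, and there they are bounded by the maximum of $|\omega|_v$ and the $|w_1(e)|_v$. So their heights are bounded, and Northcott's theorem applies.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Planar fractals}

\begin{proof}[Proof of Theorem \ref{planar}]
(1) An ultimately periodic path has an algebraic value. For the converse, put $\zeta=\xi/|\xi|$. If $\tau$ is a root of unity, choose one optimal edge for each vertex and each of the finitely many directions $\zeta\tau^n$. This gives an ultimately periodic optimal path.

Otherwise $\alpha$ and $\bar\alpha$ are multiplicatively independent. Choose $n\geq N$ with $\zeta\tau^n\in I$. Follow an optimal path from $a$ which reaches $R$ at time $n$, and continue along a sheet. The resulting path $x$ is optimal, and it has linear complexity by Lemma \ref{lem:sheets}. If
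$$2V_a(\xi)=\xi z(x)+\overline{\xi z(x)}$$
is algebraic, Theorem \ref{theo:series}(1) with the bases $\alpha,\bar\alpha$ gives an ultimately periodic sequence $y$ with the same value. It is a path starting at $a$, because $x_n=x_{n'}$.

(2) This follows from (1) and Lemma \ref{lem:aperiodic}.

(3) Run two searches in parallel. The first enumerates the ultimately periodic paths $y$ starting at $a$ and tests the algebraic inequality $\re(\xi z(y))\geq t$. The second computes upper bounds converging to $V_a(\xi)$ and waits for one smaller than $t$. If $V_a(\xi)<t$ the second search stops. If $V_a(\xi)>t$ the first one stops, since ultimately periodic paths are dense. If $V_a(\xi)=t$ it stops by (1).
\end{proof}

\subsection{Almost optimal paths}

With more than three letters, the smaller eigenvalues perturb the planar problem. We show that they eventually have no influence on the path. A path $x$ is {\it almost optimal} for $\zeta\in\TT$ if $\rho(T^nx,\zeta\tau^n)=O(\kappa^n)$ for some $\kappa<1$.

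\begin{prop}\label{prop:stable}
Assume that $\tau$ is not a root of unity, that no conjugate of $\alpha$ has modulus $1$, and that {\rm (SP)} holds. If $x$ is almost optimal for an algebraic $\zeta\in\TT$, then some shift of $x$ is a sheet.
\end{prop}
\begin{proof}
Call $n$ a {\it passage time} if $\zeta\tau^n\in I$ and the edge $x_n$ starts in $R$.

{\bf Step 1:} {\it passage times have bounded gaps.} Choose $\eta\in\TT$ such that $\re(\eta z)$ has a unique maximum point on each $F_a$; only countably many $\eta$ are excluded. Consider two finite paths, optimal for $\eta$, with the same length, origin and end. Giving them a common optimal continuation shows that they have the same value of $z$. By (SP) they coincide. So the number of optimal paths of length $n$ is at most $|A|^2$. It is non-decreasing in $n$, hence constant for $n\geq n_0$. Beyond length $n_0$, optimal paths extend in a unique way.

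Take $n_1\geq n_0+N$ with $\eta\tau^{n_1}$ in the interior of $I$. By the bottleneck property and uniqueness, every path of length $n_1$ which is optimal for $\eta$ ends in $R$. So there is an arc $I'$ around $\eta$, with $\tau^{n_1}I'\subset I$, on which the loss of the paths of length $n_1$ ending outside $R$ is bounded away from zero. If $n$ is large and $\zeta\tau^n\in I'$, then $n+n_1$ is a passage time. Such $n$ have bounded gaps.

{\bf Step 2:} {\it a limit configuration.} It suffices to show that, between two large consecutive passage times $n<n'$, the path $x$ follows a sheet of $\zeta\tau^n$. Suppose this fails infinitely often. Along a subsequence, $x[n,n')$ is a fixed path $\gamma$, of length $L$, from $a\in R$ to $b\in R$. We may also assume that $\zeta\tau^n\to\zeta_*$ and $X(\zeta\tau^n)\to Y$. Then $Y_a$ does not begin with $\gamma$. Let $a'\in R$ be such that $Y_{a'}$ is at $b$ at time $L$, and put
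$$\Delta=z(Y_a)-z(\gamma)-\alpha^Lz(T^LY_{a'}).$$

The paths of $Y$ are optimal for $\zeta_*$. Let $\eta\in I$ tend to $\zeta_*$ in such a way that $X(\eta)\to Y$. Then
$$0\leq V_a(\eta)-\re(\eta z(Y_a))\leq\re\bigl((\eta-\zeta_*)(z(X_a(\eta))-z(Y_a))\bigr)=o(|\eta-\zeta_*|).$$
The same estimate applies to $V_b(\eta\alpha^L)$ and $T^LY_{a'}$. Hence
\begin{equation}\label{eq:expansion}
\rho(\gamma,\eta)=\re(\eta\Delta)+o(|\eta-\zeta_*|).
\end{equation}
Along our subsequence $\rho(\gamma,\zeta\tau^n)=O(\kappa^n)$. In particular $\re(\zeta_*\Delta)=0$.

{\bf Step 3:} {\it the case $\Delta\neq0$.} Now $\re(\eta\Delta)$ has a simple zero at $\zeta_*$. If $\zeta_*$ were transcendental, it would be an interior point of $I$ at which $X$ is continuous. Then \eqref{eq:expansion} would hold on both sides of $\zeta_*$, and the loss would take negative values. So $\zeta_*$ is algebraic. By \eqref{eq:expansion}, $|\zeta\tau^n-\zeta_*|=O(\kappa^n)$, and therefore
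$$|\zeta^2\alpha^n-\zeta_*^2\bar\alpha^n|=O(\kappa^n|\alpha|^n)$$
for an infinite set of $n$. This contradicts Lemma \ref{lem:graded}, applied to the bases $\alpha,\bar\alpha$, a field containing $\zeta$ and $\zeta_*$, and an ultrafilter containing this set.

{\bf Step 4:} {\it the case $\Delta=0$.} Put $e(m)=z(T^mY_a)-z(T^mY_{a'})$. Then $e(0)=z(\gamma)-z(Y_{a'}[0,L))$ is algebraic. The sequence $Y$ has linear complexity, so Theorem \ref{theo:series}(2) shows that $e$ takes finitely many values. By Lemma \ref{lem:sheets}(2) there is $m\geq L$ with $T^mY$ so close to $Y$ that $e(m)=e(0)$ and $Y[m,m+L)=Y[0,L)$. The two paths
$$\gamma\;T^LY_{a'}\qquad\text{and}\qquad Y_a[0,m)\;\gamma\;T^{m+L}Y_{a'}$$
then both have value $z(Y_a)$. They start at $a$, differ before time $L$, and agree from time $m+L$ on. This contradicts (SP).
\end{proof}

\subsection{Discrepancy}

\begin{proof}[Proof of Theorem \ref{main}]
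Let $\alpha=\theta_j$ be the leading eigenvalue of $f$. We use the prefix graph with $z=z_j$, and put $\zeta=\xi_j/|\xi_j|$. By Lemma \ref{lem:mignotte}, $\Lambda$ is a positive multiple of $\re(\zeta z)$ plus series in eigenvalues of modulus at most $\kappa|\alpha|$, for some $\kappa<1$.

Let $x$ maximize $\Lambda$. Replace $T^nx$ by a path with the same origin which is optimal for $\zeta\tau^n$. This increases $\re(\zeta z)$ by $|\alpha|^n\rho(T^nx,\zeta\tau^n)$ and changes the other series by $O(\kappa^n|\alpha|^n)$. So every path maximizing $\Lambda$ is almost optimal for $\zeta$.

(1) Suppose $\alpha$ is real. Then $z$ is real and the directions $\zeta\tau^n$ are $\pm1$. The losses of single edges in these directions take finitely many values, so $T^nx$ is optimal for all large $n$. Two finite paths with the same length, origin and end which are optimal for the same sign have the same value of $z$, and they coincide by (SP). Hence only finitely many infinite paths are optimal for $1$ or $-1$. Thus $x$ is ultimately periodic, and $\sup_ND_N=\Lambda(x)$ is algebraic. For the infimum, replace $f$ by $-f$.

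(2) Suppose $\alpha$ is not real. Let $x$ maximize $\Lambda$ and let $x'$ minimize it. By Lemmas \ref{lem:mignotte} and \ref{lem:graph}, Proposition \ref{prop:stable} applies to both. By Lemma \ref{lem:sheets}, the pair $(x,x')$ has linear complexity.

Suppose $\Lambda(x)$ is algebraic. Theorem \ref{theo:series}(1), with the bases $\theta_2,\ldots,\theta_d$, gives an ultimately periodic path $y$ with $\Lambda(y)=\Lambda(x)$. This path maximizes $\Lambda$, so it is almost optimal, which contradicts Lemma \ref{lem:aperiodic}. The same argument applies to $\Lambda(x')$.

Finally, suppose $\Lambda(x)-\Lambda(x')$ is algebraic. Applying Theorem \ref{theo:series}(1) to the pair gives ultimately periodic paths $y,y'$ with $\Lambda(y)-\Lambda(y')=\max\Lambda-\min\Lambda$. Again $y$ maximizes $\Lambda$, a contradiction.
\end{proof}

\section{The leading eigenvalue and examples}\label{examples}

In this section we explain how to find the leading eigenvalue, and we return to the example of the introduction.

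\subsection{Rational functions of the letters}

Let $\mu_1$ be the vector of letter frequencies and $\mu_j$ its conjugate under $\theta_1\mapsto\theta_j$. These are left eigenvectors of $M$ whose coordinates sum to $1$. So $\xi_j\neq0$ if and only if $\mu_j(f)\neq\bar f$. If $f$ has rational values, then $\mu_j(f)$ is a conjugate of $\bar f$. Hence all of $\theta_2,\ldots,\theta_d$ appear as soon as $\bar f$ has degree $d$. This is automatic when $d$ is prime: $\bar f$ is irrational, since otherwise all the $\xi_j$ would vanish. In that case the optimal bounds for the discrepancy of each letter are algebraic if and only if the second largest eigenvalue of $M$ in modulus is real.

If $d=3$ and $M$ has non-real eigenvalues, then part (2) of Theorem \ref{main} applies to every $f$. In geometric terms, no supporting line of the Rauzy fractal has an equation with algebraic coefficients.

\subsection{Hofstadter's sequences}

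Let $H_k(0)=0$ and $H_k(n)=n-H_k^{\circ k}(n-1)$. Let $u$ be the fixed point of the substitution $k\mapsto k1$, $i\mapsto i+1$ for $1\leq i<k$. Then $H_k(n)$ is the number of letters different from $1$ in $u[0,n)$, see \cite{LLS}. The characteristic polynomial is $t^k-t^{k-1}-1$, and the mean is $1/\theta_1$.

For $k=3$ and $k=4$ this polynomial is irreducible, as one sees modulo $2$. For $k=3$ the roots other than $\theta_1$ are non-real, of modulus $0.82\ldots$. For $k=4$ they are $-0.81\ldots$ and a non-real pair of modulus $0.94\ldots$. By Theorem \ref{main}, the constants
$$\sup_n|H_3(n)-n/\theta_1|\qquad\text{and}\qquad\sup_n|H_4(n)-n/\theta_1|,$$
each with its own $\theta_1$, are transcendental. These are the constants $0.854\ldots$ and $1.583\ldots$ computed in \cite{Le}.

\subsection{Several rotations}

The Pisot hypothesis ensures that a single pair of eigenvalues dominates. For a general linear contraction, several independent rotations may have the same modulus. Optimal paths then need not have linear complexity, and our method does not apply.

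\begin{thebibliography}{KLOSW}

\bibitem[Ad]{Ad} B. Adamczewski, {\it Symbolic discrepancy and self-similar dynamics}, Ann. Inst. Fourier 54 (2004), 2201--2234.

\bibitem[AB]{AB} B. Adamczewski, Y. Bugeaud, {\it On the complexity of algebraic numbers I. Expansions in integer bases}, Ann. of Math. 165 (2007), 547--565.

\bibitem[AF]{AF} B. Adamczewski, C. Faverjon, {\it M\'ethode de Mahler: relations lin\'eaires, transcendance et applications aux nombres automatiques}, Proc. London Math. Soc. 115 (2017), 55--90.

\bibitem[BDJ]{BDJ} J. P. Bell, J. Diller, M. Jonsson, {\it A transcendental dynamical degree}, Acta Math. 225 (2020), 193--225.

\bibitem[BG]{BG} E. Bombieri, W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[BHM]{BHM} X. Bressaud, P. Hubert, A. Maass, {\it Persistence of wandering intervals in self-similar affine interval exchange transformations}, Ergodic Theory Dynam. Systems 30 (2010), 665--686. (Numbering as in the arXiv version.)

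\bibitem[BCZ]{BCZ} Y. Bugeaud, P. Corvaja, U. Zannier, {\it An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003), 79--84.

\bibitem[CGM]{CGM} M. Cobo, R. Guti\'errez-Romo, A. Maass, {\it Characterization of minimal sequences associated with self-similar interval exchange maps}, Nonlinearity 31 (2018), 1121--1154.

\bibitem[CZ]{CZ} P. Corvaja, U. Zannier, {\it Some new applications of the Subspace Theorem}, Compositio Math. 131 (2002), 319--340.

\bibitem[Di]{Di} K. Dilcher, {\it On a class of iterative recurrence relations}, in Applications of Fibonacci Numbers, vol. 5, Kluwer, 1993, 143--158.

\bibitem[DT]{DT} J.-M. Dumont, A. Thomas, {\it Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci. 65 (1989), 153--169.

\bibitem[Ev]{Ev} J.-H. Evertse, {\it On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

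\bibitem[FOPSW]{FOPSW} N. Fijalkow, J. Ouaknine, A. Pouly, J. Sousa-Pinto, J. Worrell, {\it On the decidability of reachability in linear time-invariant systems}, Proceedings of HSCC 2019.

\bibitem[KLOSW]{KLOSW} P. Kebis, F. Luca, J. Ouaknine, A. Scoones, J. Worrell, {\it On transcendence of numbers related to Sturmian and Arnoux--Rauzy words}, Proceedings of ICALP 2024.

\bibitem[Le]{Le} P. Letouzey, {\it Generalized Hofstadter functions $G$, $H$ and beyond: numeration systems and discrepancy}, preprint, 2025.

\bibitem[LLS]{LLS} P. Letouzey, S. Li, W. Steiner, {\it Pointwise order of generalized Hofstadter functions $G$, $H$ and beyond}, preprint, 2024.

\bibitem[LOW]{LOW} F. Luca, J. Ouaknine, J. Worrell, {\it On the transcendence of a series related to Sturmian words}, preprint, 2022.

\bibitem[Mi]{Mi} M. Mignotte, {\it Sur les conjugu\'es des nombres de Pisot}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 21.

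\bibitem[Ra]{Ra} G. Rauzy, {\it Nombres alg\'ebriques et substitutions}, Bull. Soc. Math. France 110 (1982), 147--178.

\bibitem[RV]{RV} M. Ru, P. Vojta, {\it Schmidt's subspace theorem with moving targets}, Invent. Math. 127 (1997), 51--65.

\end{thebibliography}

\end{document}
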